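\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}

\let\phi=\varphi
\let\eps=\varepsilon
\def\MS{\mathit{MS}}
\def\CMS{\mathit{CMS}}
\def\MTC{\mathit{MTC}}
\def\MLFP{\mathit{MLFP}}
\def\lin{_{\mathit{lin}}}
\def\calB{\mathcal{B}}
\def\calC{\mathcal{C}}
\def\calD{\mathcal{D}}
\def\calF{\mathcal{F}}
\def\calH{\mathcal{H}}
\def\calL{\mathcal{L}}
\def\calM{\mathcal{M}}
\def\Z{\mathbb{Z}}
\def\rk{\operatorname{rk}}

\title{On automata and fixed-point definability\\
for graph and poset languages of bounded clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a set of finite graphs of bounded clique-width is
recognizable if and only if it is accepted by an alternating automaton
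with nested pebbles, which reads the graph itself with its vertices
listed in an arbitrary order. Equivalently, it is definable in
order-invariant monadic least fixed-point logic. If the linear
clique-width is bounded, then nondeterministic automata and monadic
transitive closure suffice.

The main step is to define a decomposition of bounded width in every
ordered graph of bounded clique-width, using only first-order
quantifiers and reachability. No set of vertices has to be guessed.
Our result applies in particular to the graphs generated by any finite
set of modular operations, for which Weil asked for a model of
automata. We also show that the order cannot be dispensed with, even
for posets of height two.
\end{abstract}

The regular languages of finite words have three classical
descriptions. They are the languages which are
\begin{itemize}
\item recognized by a congruence of finite index,
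\item definable in monadic second-order logic ($\MS$),
\item accepted by a finite automaton.
\end{itemize}
Much of the theory of graph languages has grown from the attempt to
preserve this picture, see \cite{CE}.

For the first two items the attempt has succeeded, once $\MS$ is
extended to the logic $\CMS$ by modular counting. Courcelle showed that
$\CMS$-definable languages are recognizable. The converse was proved by
Kuske for series-parallel posets \cite{Kuske}, by Weil for weakly rigid
modular signatures \cite{Weil}, by Boja\'nczyk and Pilipczuk for bounded
tree-width \cite{BP}, by Boja\'nczyk, Grohe and Pilipczuk for bounded
linear clique-width \cite{BGP}, and very recently by Siebertz for
bounded clique-width \cite{Siebertz}.

The third item has fared less well. The automata normally used for
graphs of bounded width read a term, which must be supplied along with
the graph. The theorems just quoted do not remove this difficulty, since
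their formulas obtain the term by guessing a coloring of the whole
graph. Weil ends \cite{Weil} by asking for a model of automata which
matches recognizability for the graphs built with modular operations.

Our main result (Theorem~\ref{main}) provides such a model for all
graphs of bounded clique-width. The automaton receives the graph with
its vertices in an arbitrary order, and its answer must not depend on
this order. It has one head and a bounded stack of pebbles, and it
writes nothing. We show that the languages of bounded clique-width
accepted in this way are exactly the recognizable ones. They are also
the ones definable in order-invariant \emph{monadic least fixed-point
logic}, a fragment of $\MS$ with no set quantifier, whose formulas can be
evaluated in polynomial time on all graphs. For bounded linear
clique-width, alternation is unnecessary and fixed points can be
replaced by transitive closure. To our knowledge, these statements are
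new even for bounded tree-width and bounded path-width, respectively.

The proof rests on a deterministic construction of decompositions
(Theorem~\ref{decomposition}). It considers cuts by increasing rank, and
retains those sides which are maximal among the sides with the same
least element. The construction is elementary, and it does not use the
decomposition theorems quoted above. Those theorems need no order, and
one may hope to eliminate it here too. Theorem~\ref{no order} shows that
this is impossible.

\section{Definitions and notation}

\subsection{Graphs and posets}

A \emph{graph} $G=(V,E,\lambda)$ is finite, non-empty, directed and
without loops, and $\lambda$ labels its vertices in a fixed finite
alphabet $A$. A \emph{poset} is a graph whose edge relation is
transitive. A \emph{language} is a set of graphs closed under
isomorphism.

An \emph{ordered graph} is a graph with a linear order $<$ on $V$. This
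order need not be related to $E$, even if the graph is a poset. We
extend it \emph{lexicographically} to vertex sets: $X$ comes before $Y$
if the least vertex of their symmetric difference lies in $Y$. This is a
linear order, and it extends inclusion.

\subsection{Logics}\label{sec:logics}

Formulas speak of the vertices, the edge relation, the labels and, in
ordered graphs, the order. The logic $\MS$ quantifies over vertices and
sets of vertices, and $\CMS$ can also test cardinalities modulo fixed
integers. We use two fragments of $\MS$.

\emph{Monadic transitive closure logic} ($\MTC$) extends first-order
logic as follows: given $\phi(x,y,\bar z)$, one may state that a vertex
$t$ is reachable from a vertex $s$ along pairs $(x,y)$ satisfying
$\phi$. The parameters $\bar z$ remain fixed along the path.
\emph{Monadic least fixed-point logic} ($\MLFP$, see \cite{Schweikardt})
extends first-order logic by the least solutions of finite systems
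$X_i=\{x\mid\phi_i(x,\bar X,\bar z)\}$, where the $\phi_i$ are positive
in the set variables $\bar X$. Both constructs may be nested and
negated. In expressive power, $\MTC\subseteq\MLFP\subseteq\MS$.

A language $L$ is \emph{$\MS\lin$-definable} if there is an
$\MS$-sentence $\phi$ such that, for every ordered graph, $(G,<)$
satisfies $\phi$ exactly when $G\in L$. We define $\MLFP\lin$ and
$\MTC\lin$ in the same way.

The word \emph{definable}, without qualification, refers to $\MTC$ on
ordered graphs. The formulas may depend on numerical constants such as a
width bound, but never on the graph. A family of vertex sets is
definable if it is a finite union of families of the form
\[
\bigl\{\,\{x\mid\theta(x,\bar t)\}\ \bigm|\ \bar t\text{ satisfies
}\delta\,\bigr\},
\]
with $\theta$ and $\delta$ in $\MTC$. An object is \emph{definable from}
certain sets or relations if the formulas may use them as additional
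predicates.

Quantifying over the members of a definable family amounts to
quantifying over tuples of vertices. Hence we may select members by a
definable condition, or take the first such member. We may also form the
union of families which are definable from the members of a definable
family. These closure properties are used without further mention.

\subsection{Automata}\label{sec:automata}

Our automata are an alternating version, for ordered graphs, of the
walking automata with nested pebbles or nested tests of \cite{EH,tCS}.
Let $\bar z$ be a tuple of variables, called \emph{pebbles}. A
\emph{test of depth $0$} is a quantifier-free formula in $\bar z$. An
\emph{automaton of depth $d+1$} with pebbles $\bar z$ consists of
\begin{itemize}
\item a finite set of states, each of them \emph{existential} or
\emph{universal}, with an initial state $p_0$;
\item a finite set of transitions $(p,T,p')$, where $T$ is a test of
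depth at most $d$ with pebbles $\bar z,x,y$.
\end{itemize}
A \emph{test of depth $d+1$} is a Boolean combination of such automata
and of tests of smaller depth.

Suppose that the pebbles $\bar z$ are placed on an ordered graph. A
\emph{configuration} is a pair $(p,u)$ of a state and a vertex, the
position of the head. A transition $(p,T,p')$ allows a move from $(p,u)$
to $(p',v)$ if $T$ succeeds with $x$ on $u$ and $y$ on $v$. The
\emph{accepting} configurations form the least set which contains every
existential configuration with some move into the set, and every
universal configuration all of whose moves lead into the set. The
automaton accepts if $(p_0,\min V)$ is accepting.

A universal state with no outgoing transition is called \emph{final}. An
automaton is \emph{nondeterministic} if all its universal states, at
every depth, are final. An automaton with no initial pebbles
\emph{accepts the language} $L$ if, for every ordered graph, it accepts
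$(G,<)$ exactly when $G\in L$.

\begin{Example}
An automaton can run through the vertices in the order $<$ and count
them modulo $2$. It accepts the language of graphs of even size, which
is not $\MS$-definable without an order.
\end{Example}

\begin{Lemma}\label{automata logic}
Every automaton is equivalent to an $\MLFP$-formula. Nondeterministic
automata and $\MTC$-formulas have the same expressive power.
\end{Lemma}

\begin{proof}
We argue by induction on the depth. Use one set variable for each state.
The definition of accepting configurations is then a positive system as
in Section~\ref{sec:logics}. If the automaton is nondeterministic,
Kleene's state elimination describes its runs by a regular expression
over its tests, viewed as binary relations in $(x,y)$. Union,
composition and star of such relations are available in $\MTC$.

Conversely, we translate $\MTC$-formulas by induction. A Boolean
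combination or an existential quantifier requires one transition to a
final state. For reachability, the head moves to $s$, performs any
number of moves allowed by $\phi$, and enters a final state from $t$.
\end{proof}

\section{Recognizability: operations and decompositions}

\subsection{Operations on colored graphs}

An \emph{$m$-colored graph} is a graph with a mapping from $V$ to
$[m]=\{1,\dots,m\}$. We identify graphs with $1$-colored graphs. The
operations on colored graphs are the disjoint union, the recoloring by a
mapping $[m]\to[m']$, and the addition of all edges from color $p$ to
color $p'$, for $p\ne p'$.

A language $L$ is \emph{recognizable} if there is, for each $m$, an
equivalence of finite index on the $m$-colored graphs, such that these
equivalences are compatible with the operations and $L$ is a union of
classes. This is the usual notion of $VR$-recognizability \cite{CE}.

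A graph has \emph{clique-width} at most $c$ if it can be built from
one-vertex graphs using only the colors in $[c]$. It has \emph{linear
clique-width} at most $c$ if, in addition, one operand of each disjoint
union is a single vertex. A language has bounded (linear) clique-width
if a single $c$ works for all its elements.

\subsection{The rank of a set of vertices}

Let $M$ be the adjacency matrix of $G$ over the two-element field. The
\emph{rank} of $X\subseteq V$ is
\[
\rho(X)=\rk M[X,V\setminus X]+\rk M[V\setminus X,X].
\]
Each summand is submodular \cite{OS}, and $\rho(X)=\rho(V\setminus X)$.
Therefore
\begin{align}
\rho(X\cap Y)+\rho(X\cup Y)&\le\rho(X)+\rho(Y),\label{sub}\\
\rho(X\setminus Y)+\rho(Y\setminus X)&\le\rho(X)+\rho(Y).\label{posi}
\end{align}
In particular, $X\cap Y$, $X\cup Y$ and $X\setminus Y$ all have rank at
most $\rho(X)+\rho(Y)$; we call this \emph{subadditivity}. For fixed
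$r$, the condition $\rho(X)\le r$ is first-order in $X$, since it
involves only minors of bounded size.

\subsection{Tree-like decompositions}\label{sec:dec}

Consider a partition of a set $P\subseteq V$ into non-empty blocks. A
\emph{hierarchy} on these blocks is the family of nodes of a binary tree
whose leaves are the blocks, and in which each inner node is the union
of its two children. It is empty if $P$ is. Its \emph{width} is the
largest rank of a node. A \emph{decomposition} of $G$ is a hierarchy on
the singletons of $V$.

For $S\subseteq T\subseteq V$, a \emph{$k$-chain from $S$ to $T$} is a
chain $S=X_0\subset\dots\subset X_n=T$ of sets of rank at most $k$, in
which each step adds one vertex. The non-empty members of a $k$-chain
from $\emptyset$ to $V$ form, together with the singletons, a
decomposition of width at most $\max(k,2)$.

Vertices which have the same color in a subterm have the same in- and
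out-neighbors outside that subterm. So a graph of clique-width at most
$c$ has a decomposition of width at most $2c$, and a graph of linear
clique-width at most $c$ has a $2c$-chain from $\emptyset$ to $V$.

Conversely, a decomposition of width at most $w$ of an ordered graph
yields a term. Say that two vertices of a node $X$ are \emph{twins} in
$X$ if they have the same in- and out-neighbors outside $X$. There are
at most $m=2^w$ classes of twins, which we number in the order of their
least vertices. This makes the subgraph induced by $X$ an $m$-colored
graph $G_X$.

Let $X_1,X_2$ be the children of $X$, with $\min X\in X_1$. Twins in
$X_i$ are twins in $X$, and the edges between $X_1$ and $X_2$ depend
only on the colors of their ends in $G_{X_1}$ and $G_{X_2}$. Hence
\begin{equation}\label{term}
G_X=g_X(G_{X_1},G_{X_2}),
\end{equation}
where the operation $g_X$ shifts the colors of its second argument by
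$m$, takes the disjoint union, adds edges between the two sides, and
recolors into $[m]$. (Unused colors receive no edges and are sent to
$1$.) There are finitely many such operations, and for each of them, the
condition $g_X=g$ is first-order in $X_1$ and $X_2$.

\section{Recognizability, logic and automata: known results}

We use the following results of Courcelle \cite[Theorem 4.1]{BCX} and
Siebertz \cite[Section 9.4]{Siebertz}.

\begin{Thm}\label{known}
\begin{enumerate}
\item[(a)] Every $\CMS$-definable language is $\MS\lin$-definable, and
every $\MS\lin$-definable language is recognizable. This holds for
directed and for undirected graphs.
\item[(b)] Every recognizable language of undirected graphs of bounded
clique-width is $\CMS$-definable.
\end{enumerate}
\end{Thm}

\begin{Remark}\label{directed}
It follows that an $\MS\lin$-definable language $L$ of directed labeled
graphs of bounded clique-width is $\CMS$-definable. Indeed, replace each
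vertex $v$ by an undirected path $v^-,v,v^+$, and each edge $(u,v)$ by
an undirected edge $u^+v^-$. Attach one pendant vertex to $v^-$, two to
$v^+$, and at least three to $v$, their number encoding $\lambda(v)$.
This encoding and its inverse are $\MS$-transductions, and the set of
encodings is $\MS$-definable. So the image of $L$ is
$\MS\lin$-definable and has bounded clique-width. It is
$\CMS$-definable by Theorem~\ref{known}, and so is its inverse image
$L$ (see \cite[Chapter 7]{CE} for these properties of transductions).
\end{Remark}

\paragraph{Modular signatures}
Let $\calF$ be a finite set of prime graphs, each viewed as the
operation which substitutes graphs for its vertices. The
\emph{$\calF$-graphs}, generated by these operations from one-vertex
graphs, have bounded clique-width. Cographs and series-parallel posets
are examples. A language of $\calF$-graphs is recognizable in the
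algebra of signature $\calF$ if and only if it is $\MS\lin$-definable
(\cite[Theorem 6.11]{BCX}, see also \cite[Section 3]{Weil}).

\paragraph{Automata}
Thomas's graph acceptors capture the existential fragment of $\MS$ on
graphs of bounded degree \cite{Thomas}. Reiter's distributed automata
capture all of $\MS$, by letting all the vertices make existential or
universal choices simultaneously \cite{Reiter}. For series-parallel
posets, recognizability is matched by a class of pomset automata, whose
runs follow the series-parallel structure \cite{HKRS}.

\paragraph{Fixed points}
On trees, monadic fixed points suffice to express $\MS$ \cite{GK}. The
same holds for bounded tree-width if a tree decomposition is part of the
input \cite{GPW}. When it is not, the fixed-point definitions of
\cite{GM,GN} use relations whose arity grows with the width. These
logics capture polynomial time on the classes concerned, so they also
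define non-recognizable languages.

\section{Automata and $\MLFP$-definability}

\subsection{Bounded clique-width}

We can now state our main theorem.

\begin{Thm}\label{main}
For a language $L$ of bounded clique-width, the following are
equivalent:
\begin{enumerate}
\item $L$ is recognizable;
\item $L$ is $\CMS$-definable;
\item $L$ is $\MLFP\lin$-definable;
\item $L$ is accepted by an automaton.
\end{enumerate}
If $L$ has bounded linear clique-width, they are also equivalent to each
of the following:
\begin{enumerate}
\setcounter{enumi}{4}
\item $L$ is $\MTC\lin$-definable;
\item $L$ is accepted by a nondeterministic automaton.
\end{enumerate}
\end{Thm}

The equivalence of (1) and (2) is Siebertz's, and his theorem is used
only to include (2) in the list. In view of the discussion of modular
signatures above, we obtain an answer to Weil's question.

\begin{Cor}
Let $\calF$ be a finite set of modular operations. A language of
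$\calF$-graphs is $\calF$-recognizable if and only if it is accepted by
an automaton.
\end{Cor}

Fixed points can also compute the sets whose existence a formula
asserts, such as the color classes of a proper coloring.

\begin{Cor}\label{witness}
For every $\CMS$-formula $\phi(X_1,\dots,X_n)$ and every $c$, there are
$\MLFP$-formulas $\theta_1(x),\dots,\theta_n(x)$ with the following
property. In every ordered graph of clique-width at most $c$ which
satisfies $\exists\bar X\,\phi$, they define sets satisfying $\phi$.
\end{Cor}

\begin{Remark}
Conditions (5) and (6) do not extend to bounded clique-width. Ten Cate
and Segoufin \cite{tCS} give a regular language of sibling-ordered trees
which is not $\MTC$-definable. A linear order is $\MTC$-definable in
such trees, so this language is not $\MTC\lin$-definable either.
\end{Remark}

The order is essential as well.

\begin{Thm}\label{no order}
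There is an $\MS$-definable language of posets, of bounded linear
clique-width, which is not definable in $\MLFP$ without an order, even
if quantifiers counting vertices modulo fixed integers are allowed.
\end{Thm}

\subsection{Proof of Theorem~\ref{main}}

We rely on two statements, which are proved in
Sections~\ref{sec:tree} and~\ref{sec:linear}.

\begin{Thm}\label{decomposition}
For each $k\ge1$ there are an integer $w=2^{O(k)}$ and a definable
family $\calD$ with the following property. In every ordered graph which
has a decomposition of width at most $k$, the family $\calD$ is a
decomposition of width at most $w$.
\end{Thm}

\begin{Thm}\label{chain}
For each $k$ there is a definable family which is a $k$-chain from
$\emptyset$ to $V$ in every ordered graph which has such a chain.
\end{Thm}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{automata logic}, (4) implies (3), and (5) is equivalent to
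(6), which implies (4). Each of (2) and (3) implies
$\MS\lin$-definability, which implies (1) and (2) by
Theorem~\ref{known} and Remark~\ref{directed}. It remains to derive (4)
from (1), and (6) from (1) in the linear case.

Let $L$ be recognizable, of clique-width at most $c$. Let $w$ and
$\calD$ be given by Theorem~\ref{decomposition} for $k=2c$, and let
$\Sigma$ be the finite set of classes of $2^w$-colored graphs. The
operations in (\ref{term}) act on $\Sigma$, and the class of $G_V$
determines whether $G\in L$.

It is definable that $\calD$ is a decomposition of width at most $w$.
One says that $V$ and the singletons are members, that the members are
non-empty, of rank at most $w$ and pairwise nested or disjoint, and that
every other member than a singleton is the disjoint union of two
members. The automaton starts with this test. If it fails, then
$G\notin L$ and the automaton rejects.

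As in \cite{PT,BCX,Weil}, we represent nodes by leaves. The \emph{name}
of a leaf $\{v\}$ is $v$. The name of an inner node $X$, with children
$X_1\ni\min X$ and $X_2$, is $\min X_2$. Distinct inner nodes have
distinct names, because $X_2$ is the largest node with this minimum.
Thus a node is specified by the position of the head and by one bit of
the state, telling whether it is a leaf. The children of a node and the
operation $g_X$ are definable, so they can be used in tests.

The automaton moves to the root and chooses a class $s\in\Sigma$ which
corresponds to $L$. It then verifies claims of the form ``$G_X$ has
class $s$''. At a leaf, it checks the claim by reading the label. At an
inner node, it chooses $s_1,s_2$ with $g_X(s_1,s_2)=s$, and branches
universally to the claims that $G_{X_1}$ has class $s_1$ and that
$G_{X_2}$ has class $s_2$. By induction and (\ref{term}), the accepting
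claims are exactly the true ones. So the automaton accepts $(G,<)$ if
and only if $G\in L$.

In the linear case, we use the decomposition given by the chain of
Theorem~\ref{chain}. Each inner node has a child which is a leaf, and
the claim on that child can be checked within the transition. No
universal branching remains, and all the tests are nondeterministic by
Lemma~\ref{automata logic}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{witness}]
View $\bar X$ as a labeling of the vertices by $\{0,1\}^n$. Then $\phi$
defines a recognizable language over $A\times\{0,1\}^n$. Use $\calD$ and
$\Sigma$ as above, with $\calD$ computed in the unmarked graph. Let
$R(Y)$ be the set of classes which $G_Y$ takes under all such labelings.
If the automaton is allowed to choose the labeling at each leaf, it
verifies claims ``$s\in R(Y)$''. These are therefore
$\MLFP$-definable.

Fix an order on $\Sigma$. Assign to the root the first class in $R(V)$
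which satisfies $\phi$. If $s$ is assigned to an inner node $Y$, assign
to its children the first pair in $R(Y_1)\times R(Y_2)$ which $g_Y$ maps
to $s$. This assignment is defined by one more monadic fixed point, on
the names of the nodes. At each leaf, take the first label which gives
the assigned class. By (\ref{term}), the resulting sets satisfy $\phi$.
\end{proof}

\subsection{Proof of Theorem~\ref{decomposition}}\label{sec:tree}

Fix an ordered graph with a decomposition of width at most $k$, and let
$K=4k$. We proceed in rounds $j=0,\dots,K$. In round $j$ we select a
tree of sets of rank at most $j$, and the parts lying between a node and
its children are passed on to the next round. We describe the
construction first, and verify in Section~\ref{sec:definable} that it is
definable.

\subsubsection{Well-linked sets and cells}

A \emph{split} of a set $X$ is a partition of $X$ into two sets of rank
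less than $\rho(X)$. A set is \emph{well-linked} if it has no split. For
instance, singletons are well-linked. This notion and the next two
lemmas are standard in the theory of branch-width, see
\cite{RS,Korhonen}; we include the proofs.

\begin{Lemma}\label{well-linked}
Every well-linked set has rank at most $K$.
\end{Lemma}

\begin{proof}
Let $\rho(X)>4k$. In a decomposition of width at most $k$, choose a
minimal node $N$ with $\rho(X\cap N)>2k$. It exists since $V$ qualifies,
and it is not a leaf. Subadditivity, applied to its children, gives
$\rho(X\cap N)\le4k<\rho(X)$. Moreover, by subadditivity and
(\ref{sub}),
\[
\rho(X\setminus N)\le\rho(X\cup N)+\rho(N)
\le\rho(X)+2k-\rho(X\cap N)<\rho(X).
\]
So $X$ has a split.
\end{proof}

A \emph{cell} is a set $P\subseteq V$ with a total preorder $\preceq$.
The equivalence classes of $\preceq$ are its \emph{blocks}, a union of
blocks is a \emph{block set}, and a downward closed subset of $P$ is an
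\emph{initial segment}.

\begin{Lemma}\label{block split}
Suppose that the blocks of a cell are well-linked. If a block set $X$
has a split, it has a split into two block sets. Consequently, every
block set $X$ is the disjoint union of at most $2^{\rho(X)}$ well-linked
block sets.
\end{Lemma}

\begin{proof}
Let $(X_1,X_2)$ be a split which cuts as few blocks as possible, and
suppose that it cuts $B$. As $B$ is well-linked, we may assume that
$\rho(B\cap X_1)\ge\rho(B)$. Then $\rho(X_1\cup B)\le\rho(X_1)$ by
(\ref{sub}). Since $B\setminus X_2=B\cap X_1$, we also have
$\rho(X_2\setminus B)\le\rho(X_2)$ by (\ref{posi}). So
$(X_1\cup B,X_2\setminus B)$ is a split which cuts fewer blocks, a
contradiction. The second assertion follows by induction on $\rho(X)$.
\end{proof}

Let $q_0=0$, $q_{j+1}=2q_j+10K$ and $w=4^Kq_{K+1}$. A cell is
\emph{$j$-good} if
\begin{itemize}
\item $\rho(P)\le2K$ and all the blocks are well-linked;
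\item $\rho(Z\cap I)\le q_j$ for every block set $Z$ of rank less than
$j$ and every initial segment $I$.
\end{itemize}
For $j=K+1,K,\dots,0$, we associate with each $j$-good cell a hierarchy
$\calH_j(P,\preceq)$ on its blocks, of width at most $w$. The cell
formed by $V$ and its given order is $0$-good, and $\calD$ is its
hierarchy.

For $j=K+1$, we take the blocks and the non-empty initial segments. The
blocks have rank at most $K$. By Lemmas~\ref{well-linked}
and~\ref{block split}, $P$ is the union of at most $4^K$ block sets of
rank at most $K$. Hence each initial segment has rank at most
$4^Kq_{K+1}=w$.

\subsubsection{Refining a cell}

Let $j\le K$ and let $(P,\preceq)$ be $j$-good. In this subsection, a
\emph{set} means a block set of this cell.

A set is \emph{light} if it is empty or contained in a set of rank less
than $j$. It is \emph{large} if it is not the union of two light sets.
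These are analogues of the weak and strong sets attached to a tangle,
which are also used in \cite{Siebertz}. Subsets of light sets are light,
supersets of large sets are large, and a set which is not light has rank
at least $j$.

Let $\calL$ be the family of large sets of rank at most $j$. Its members
are well-linked, by Lemma~\ref{block split}.

\begin{Lemma}\label{trim}
Let $Y_1,\dots,Y_n\in\calL$, and let $Z$ be a set such that each
$Z\cap Y_i$ is light. Then $\rho(Z\setminus\bigcup_iY_i)\le\rho(Z)$.
\end{Lemma}

\begin{proof}
Since $Y_1$ is large, $Y_1\setminus Z$ is not light. So
$\rho(Y_1\setminus Z)\ge j\ge\rho(Y_1)$, and (\ref{posi}) gives
$\rho(Z\setminus Y_1)\le\rho(Z)$. The set $Z\setminus Y_1$ satisfies the
hypothesis for $Y_2,\dots,Y_n$, and we conclude by induction.
\end{proof}

For $X\in\calL$, let $b(X)$ be the least block of $X$. Let $\calM$
consist of the $X\in\calL$ which are maximal, for inclusion, among the
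members of $\calL$ with least block $b(X)$.

\begin{Lemma}\label{nested}
If $X,Y\in\calM$ and $X\cap Y$ is not light, then $X\subseteq Y$ or
$Y\subseteq X$.
\end{Lemma}

\begin{proof}
We have $\rho(X\cap Y)\ge j$, so $\rho(X\cup Y)\le j$ by (\ref{sub}),
and $X\cup Y\in\calL$. Its least block is $b(X)$ or $b(Y)$. By
maximality, $X\cup Y$ equals $X$ or $Y$.
\end{proof}

In particular, the members of $\calM$ containing a given member form a
chain, so $\calM$ is a forest under inclusion. We turn it into a tree by
adding a formal root $\top$. Two siblings have a light intersection. By
maximality, the children of $X\in\calM$ are disjoint from $b(X)$.

\begin{Lemma}\label{child}
Every $Z\in\calL$ is contained in a child of $\top$. If moreover
$Z\subseteq X\setminus b(X)$ with $X\in\calM$, then $Z$ is contained in
a child of $X$.
\end{Lemma}

\begin{proof}
There is $Y\in\calM$ with $Z\subseteq Y$ and $b(Y)=b(Z)$, which proves
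the first assertion. For the second, $X$ and $Y$ are comparable by
Lemma~\ref{nested}. As $b(X)$ strictly precedes $b(Y)$, the set $Y$ is
properly contained in $X$.
\end{proof}

Siblings may overlap, so we trim them. Order siblings
lexicographically. For $X\in\calM$, let $X^\circ$ be obtained from $X$
by removing every earlier sibling of $X$ and every earlier sibling of an
ancestor of $X$. Each removed set has a light intersection with $X$, so
$\rho(X^\circ)\le j$ by Lemma~\ref{trim}.

We say that $X$ is \emph{kept} if $X^\circ$ is large. Then
$X^\circ\in\calL$, so $X^\circ$ is well-linked. We put
$P_X=X^\circ\setminus b(X)$. The root is kept by convention, with
$\top^\circ=P_\top=P$. If $C$ is a child of $X$, then
$C^\circ\subseteq P_X$. Hence the parent of a kept node is kept.

We now make $P_X$ a cell, for each kept node $X$. Let $C_1,\dots,C_n$ be
the children of $X$, in order. Put
\begin{align*}
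U_i&=C_1\cup\dots\cup C_{i-1}\quad(1\le i\le n+1),\qquad U_{n+2}=P,\\
D_i&=(P_X\cap U_{i+1})\setminus U_i\quad(1\le i\le n+1).
\end{align*}
The $D_i$ are disjoint, their union is $P_X$, and $D_i=C_i^\circ$ for
$i\le n$. The preorder $\preceq_X$ lists $D_1,\dots,D_{n+1}$ in this
order. If $i\le n$ and $C_i$ is kept, then $D_i$ is a single block of
$\preceq_X$. On every other $D_i$, the preorder $\preceq_X$ agrees with
$\preceq$.

\begin{Lemma}\label{good}
The cell $(P_X,\preceq_X)$ is $(j+1)$-good.
\end{Lemma}

\begin{proof}
Its blocks are old blocks or members of $\calL$, so they are
well-linked. For $X\ne\top$ we have
$\rho(P_X)\le j+\rho(b(X))\le2K$, and $\rho(P_\top)\le2K$ by hypothesis.

Let $Z\subseteq P_X$ be a set of rank at most $j$. We first show that
\begin{equation}\label{prefix}
\rho(Z\setminus U_i)\le3j\qquad(1\le i\le n+2).
\end{equation}
This is clear for $i=n+2$, so let $i\le n+1$. If $Z$ is large, it is
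contained in some $C_h$ by Lemma~\ref{child}. For $i>h$, the set
$Z\setminus U_i$ is empty. For $i\le h$, it has rank at most $j$ by
Lemma~\ref{trim}, since $C_h$ has a light intersection with each of its
siblings. If $Z$ is not large, then $Z\subseteq Z_1\cup Z_2$, where each
$Z_t$ is empty or of rank less than $j$. The $Z_t$ are light, so
$\rho(Z_t\setminus U_i)\le j$ by Lemma~\ref{trim}. Now
\[
Z\setminus U_i=Z\cap\bigl((Z_1\setminus U_i)\cup(Z_2\setminus U_i)\bigr),
\]
and (\ref{prefix}) follows by subadditivity.

From (\ref{prefix}) we get $\rho(Z\cap U_i)\le4j$. We also find that
$Z\cap D_i=(Z\setminus U_i)\setminus(Z\setminus U_{i+1})$ has rank at
most $6j$.

Let $I$ be an initial segment of $\preceq_X$. If $I=P_X\cap U_i$ for
some $i$, then $\rho(Z\cap I)\le4j\le q_{j+1}$. Otherwise
$I=(P_X\cap U_i)\cup(D_i\cap J)$, where $J$ is an initial segment of
$\preceq$, and either $i=n+1$ or $C_i$ is not kept.

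In that case $W=Z\cap D_i$ is not large. For $i\le n$, this is because
$D_i=C_i^\circ$ is not large. For $i=n+1$, either $Z$ is not large, or
$Z$ lies in a child of $X$ and $W$ is empty. So $W\subseteq W_1\cup W_2$,
where each $W_t$ is empty or of rank less than $j$. As the old cell is
$j$-good, $\rho(W_t\cap J)\le q_j$. Therefore
\[
\rho(W\cap J)=\rho\bigl(W\cap((W_1\cap J)\cup(W_2\cap J))\bigr)\le6j+2q_j.
\]
Finally, $Z\cap I=(Z\cap U_i)\cup(W\cap J)$ has rank at most
$10j+2q_j\le q_{j+1}$.
\end{proof}

We let $\calH_j(P,\preceq)$ consist of the blocks of $(P,\preceq)$, of
the sets $X^\circ$ with $X$ kept, and of the members of the hierarchies
$\calH_{j+1}(P_X,\preceq_X)$ with $X$ kept. All these sets have rank at
most $w$.

To see that they form a hierarchy, we assemble a hierarchy on the blocks
of $X^\circ$ for each kept node $X$, from the leaves of the tree up.
Start with $\calH_{j+1}(P_X,\preceq_X)$. At each of its leaves of the
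form $C^\circ$, with $C$ a kept child of $X$, attach the hierarchy
already built for $C$. If $X^\circ=P_X$, we are done. Otherwise
$X^\circ=b(X)\cup P_X$, and we add $X^\circ$ as a new root with children
$b(X)$ and $P_X$, or as the only node if $P_X$ is empty. For $X=\top$,
the result is $\calH_j(P,\preceq)$.

\subsubsection{The decomposition is definable}\label{sec:definable}

There may be exponentially many sets of small rank, but the construction
needs only maximal ones. The next lemma gives access to them. Describing
sets of small rank as closed sets of a directed graph with parameters is
an idea from \cite{lowrank}.

\begin{Lemma}\label{maximal}
Let $r\ge0$. From a cell and a block set $R$, one can define a family
$\calB_r(R)$ of block sets of rank at most $r$ contained in $R$, such
that every block set of rank at most $r$ contained in $R$ is included in
a member of $\calB_r(R)$.
\end{Lemma}

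\begin{proof}
Consider tuples of vertices $\bar a,\bar b$ of length $s$ and
$\bar a',\bar b'$ of length $s'$, with $s+s'\le r$, such that
$M[\bar a,\bar b]$ and $M[\bar a',\bar b']$ are invertible. The
$V\times V$ matrices
\[
N=M[V,\bar b]\,M[\bar a,\bar b]^{-1}M[\bar a,V],\qquad
N'=M[V,\bar b']\,M[\bar a',\bar b']^{-1}M[\bar a',V]
\]
have rank at most $s$ and $s'$, and their entries are given by
quantifier-free formulas. (Empty tuples give the zero matrix.) Write
$x\to y$ if $M[x,y]\ne N[x,y]$, or $M[y,x]\ne N'[y,x]$, or $x$ and $y$
lie in the same block.

If no arrow leaves $Y\subseteq R$, then $Y$ is a block set. Moreover $M$
agrees with $N$ on $Y\times(V\setminus Y)$ and with $N'$ on
$(V\setminus Y)\times Y$, so $\rho(Y)\le r$. The largest such $Y$
consists of the vertices from which no vertex outside $R$ is reachable,
so it is definable. We let $\calB_r(R)$ consist of these largest sets,
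for all choices of the tuples.

Let $X\subseteq R$ be a block set of rank at most $r$. Choose the tuples
so as to index invertible submatrices of maximum size in
$M[X,V\setminus X]$ and in $M[V\setminus X,X]$. Then $N$ and $N'$,
respectively, coincide with $M$ on these two submatrices. So no arrow
leaves $X$, and $X$ is included in a member of $\calB_r(R)$.
\end{proof}

We show by downward induction on $j$ that $\calH_j(P,\preceq)$ is
definable from the $j$-good cell $(P,\preceq)$. This is clear for
$j=K+1$. For $j\le K$, we define the following objects in turn.
\begin{itemize}
\item \emph{Large sets.} If $j=0$, a block set is large when it is
non-empty. If $j\ge1$, it is large when it is not covered by two members
of $\calB_{j-1}(P)$.
\item \emph{The family $\calM$.} For a block $b$, let $R_b$ be the union
of $b$ and the later blocks. The members of $\calM$ with least block $b$
are the maximal ones among the large members of $\calB_j(R_b)$ which
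contain $b$.
\item \emph{The new cells.} The child relation, the order on siblings,
the sets $X^\circ$, the kept nodes and the cells $(P_X,\preceq_X)$ are
described by first-order conditions, with quantification over $\calM$
and tests of largeness. The index $i$ of the set $D_i$ containing a
vertex is not needed as a number: it is represented by the first child
containing that vertex, if there is one.
\item \emph{The hierarchy.} Substitute the definition of
$(P_X,\preceq_X)$ into that of $\calH_{j+1}$, and take the union over
the kept nodes $X$. Then add the blocks and the sets $X^\circ$.
\end{itemize}
The induction has $K+2$ steps, so the formulas depend only on $k$. This
completes the proof of Theorem~\ref{decomposition}.

\subsection{Proof of Theorem~\ref{chain}}\label{sec:linear}

We split along minimum cuts, as in Nagamochi's algorithm for linear
layouts \cite{Nagamochi}, but we use a maximal chain of such cuts at
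once. This bounds the depth of the recursion.

For $j=k+1,k,\dots,0$, we define a family $\calC_j(S,T)$ from two sets
$S\subseteq T$. It will be a $k$-chain from $S$ to $T$ whenever such a
chain exists and all the sets strictly between $S$ and $T$ have rank at
least $j$. The theorem follows with $\calC_0(\emptyset,V)$.

If $|T\setminus S|\le1$, we take $\{S,T\}$. For $j=k+1$, the hypotheses
leave no other case. So let $j\le k$ and $|T\setminus S|\ge2$. For
distinct $a,b\in T\setminus S$, put $S'=S\cup\{a\}$ and
$T'=T\setminus\{b\}$, and let $r$ be the least rank of a set $X$ with
$S'\subseteq X\subseteq T'$. We discard the pair $(a,b)$ if $r>k$. By
Lemma~\ref{maximal}, applied with singleton blocks, this condition and
the value of $r$ are definable.

By (\ref{sub}), the sets of rank $r$ between $S'$ and $T'$ form a family
$\Lambda$ closed under union and intersection. Write $x\sqsubseteq y$ if
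every member of $\Lambda$ containing $y$ contains $x$. This preorder on
$V$ is definable, since it says that no member of
$\calB_r(T'\setminus\{x\})$ contains $S'\cup\{y\}$. The members of
$\Lambda$ are the $\sqsubseteq$-downward closed sets lying between its
least and its greatest member.

Compare the vertices $y$ by the lexicographic order of the sets
$\{x\mid x\sqsubseteq y\}$. This gives a definable total preorder which
extends $\sqsubseteq$ and has the same equivalence classes. The least
member of $\Lambda$ is empty or is the first class, and the complement
of the greatest member is empty or is the last class. No member of
$\Lambda$ cuts a class. Hence the initial segments which belong to
$\Lambda$ form a definable maximal chain $Y_1\subset\dots\subset Y_n$ of
$\Lambda$.

Put $Y_0=S'$ and $Y_{n+1}=T'$. The \emph{candidate} of $(a,b)$ is the
family
\[
\{S,T\}\cup\bigcup_{i=0}^{n}\calC_{j+1}(Y_i,Y_{i+1}).
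\]
Whether it is a $k$-chain from $S$ to $T$ is definable. We let
$\calC_j(S,T)$ be the candidate of the first pair for which this holds.

It remains to find one such pair. Take a $k$-chain from $S$ to $T$, and
let $a$ and $b$ be the first and the last vertex that it adds. It
contains a $k$-chain from $S'$ to $T'$, so $j\le r\le k$. If
$S'\subseteq X\subseteq T'$ and $Y\in\Lambda$, then $X\cap Y$ and
$X\cup Y$ have rank at least $r$. By (\ref{sub}), both have rank at most
$\rho(X)$. The same upper bound is trivial for $X\cup Y_0$ and
$X\cap Y_{n+1}$.

Thus the mapping $X\mapsto(X\cup Y_i)\cap Y_{i+1}$ does not increase
ranks, and it sends our chain onto a $k$-chain from $Y_i$ to $Y_{i+1}$.
Every set strictly between $Y_i$ and $Y_{i+1}$ has rank at least
$r+1\ge j+1$, by maximality of $Y_1\subset\dots\subset Y_n$. So each
$\calC_{j+1}(Y_i,Y_{i+1})$ is a $k$-chain, and the candidate of $(a,b)$
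is a $k$-chain from $S$ to $T$. This completes the proof of
Theorem~\ref{chain}.

\subsection{Proof of Theorem~\ref{no order}}

We adapt the twisting technique of Cai, F\"urer and Immerman \cite{CFI},
which Grohe used to separate fixed-point logics by arity \cite{Grohe}.

\subsubsection{The posets}

Let $n$ be a multiple of $3$ and let $\eps\in\{1,-1\}^{\Z_n}$. For each
$i\in\Z_n$, the poset $G_\eps$ has three \emph{fibers}
\[
X_i=\{x_i(a)\},\qquad Y_i=\{y_i(a)\},\qquad T_i=\{t_i(a,b)\}
\qquad(a,b\in\Z_3),
\]
whose union is called \emph{row} $i$. The element $t_i(a,b)$ lies above
$x_i(a)$, $x_{i+1}(b)$ and $y_i(b-\eps_ia)$, and there are no other
comparabilities. Each element is labeled by its kind ($x$, $y$ or $t$)
and by $i$ modulo $3$. Two elements lie in the same fiber if and only if
they have the same label and are at distance at most $4$ in the
underlying undirected graph.

A \emph{section} is a downward closed set which has exactly one element
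in each fiber. Sections correspond to the vectors
$(a_i)\in\Z_3^{\Z_n}$, and the section of $(a_i)$ contains the elements
$y_i(a_{i+1}-\eps_ia_i)$. Let $\psi$ be the $\MS$-sentence stating that
two distinct sections have the same elements of kind $y$. It holds in
$G_\eps$ exactly when the system $d_{i+1}=\eps_id_i$ has a non-zero
solution in $\Z_3$, that is, when $\prod_i\eps_i=1$.

The sets $X_0\cup X_i\cup Y_i\cup T_i\cup X_{i+1}$ form a path
decomposition of width at most $20$. Let $L$ be the language of posets
which satisfy $\psi$ and whose underlying undirected graph has
path-width at most $20$. It has bounded linear clique-width, and it is
$\MS$-definable since this path-width bound is characterized by finitely
many excluded minors (see \cite{CE}). We have $G_\eps\in L$ if and only
if $\prod_i\eps_i=1$.

\subsubsection{Moving a twist}

We use two kinds of mappings. Both preserve every fiber, and those with
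index $i$ move only rows $i-1$ and $i$.
\begin{itemize}
\item The \emph{translation} $\tau_i$ adds $1$ to the coordinate of
$X_i$, to the second coordinate of $T_{i-1}$, to the first coordinate of
$T_i$ and to the coordinate of $Y_{i-1}$. It adds $-\eps_i$ to the
coordinate of $Y_i$. It is an automorphism of $G_\eps$.
\item The \emph{flip} at $i$ negates the coordinate of $X_i$, the second
coordinate of $T_{i-1}$, the first coordinate of $T_i$ and the
coordinate of $Y_{i-1}$. It is an isomorphism from $G_\eps$ to the poset
obtained by changing the signs $\eps_{i-1}$ and $\eps_i$.
\end{itemize}

Let $\bar u$ be a tuple of vertices. A set is \emph{$\bar u$-stable} if
it is invariant under every $\tau_i$ such that rows $i-1$ and $i$ avoid
$\bar u$. The group generated by $\tau_i$ and $\tau_{i+1}$ is transitive
on each fiber of row $i$. So if rows $i-1$, $i$ and $i+1$ avoid
$\bar u$, a $\bar u$-stable set meets row $i$ in a union of fibers. A
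set defined by a formula from $\bar u$ and from $\bar u$-stable sets is
again $\bar u$-stable.

\begin{Lemma}\label{twist}
For each formula $\phi(\bar x,\bar X)$ of $\MLFP$ with modular counting
and without order, there is $d\ge1$ with the following property. Suppose
that $n>2d$, that $\eps$ and $\eps'$ differ only at $h$, that the rows
at distance at most $d$ from $h$ avoid $\bar u$, and that the sets
$\bar S$ are $\bar u$-stable. Then $\phi(\bar u,\bar S)$ has the same
truth value in $G_\eps$ and in $G_{\eps'}$.
\end{Lemma}

\begin{proof}
The translations of the two posets differ only on $Y_h$. Under the
hypotheses, they therefore have the same $\bar u$-stable sets. For
atomic formulas we take $d=1$, and Boolean combinations are immediate.

Suppose that $d$ works for $\phi(\bar x,y,\bar X)$, and that the
hypotheses hold with $3d+1$ in place of $d$. We claim that
$\phi(\bar u,y,\bar S)$ defines the same set in both posets. Let $v$ be
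a vertex. If its row is at distance more than $d$ from $h$, the
induction hypothesis applies directly.

Otherwise, let $h'=h+2d+1$, and let $g$ be the product of the flips at
$h+1,\dots,h'$. It maps $G_{\eps'}$ to $G_{\eps''}$, where $\eps''$
differs from $\eps$ only at $h'$. It moves only rows $h,\dots,h'$, so it
fixes $\bar u$ and preserves each of the sets $\bar S$. The rows of
$\bar u$ and of $g(v)$ are at distance more than $d$ from $h'$. Hence
\begin{align*}
G_{\eps'}\models\phi(\bar u,v,\bar S)
&\iff G_{\eps''}\models\phi(\bar u,g(v),\bar S)\\
&\iff G_{\eps}\models\phi(\bar u,g(v),\bar S)\\
&\iff G_{\eps}\models\phi(\bar u,v,\bar S).
\end{align*}
The second equivalence is the induction hypothesis at $h'$. The third
holds because the set defined in $G_\eps$ is $\bar u$-stable, and $v$
and $g(v)$ lie in the same fiber. This proves the claim.

The claim settles the case of first-order and counting quantifiers. For
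a fixed point, it shows by induction that the successive stages are
$\bar u$-stable and are the same in the two posets.
\end{proof}

Apply Lemma~\ref{twist} to a sentence, with $n$ large enough, $\eps$
constantly $1$, and $\eps'$ equal to $-1$ at a single index. The
sentence does not distinguish $G_\eps\in L$ from $G_{\eps'}\notin L$.
This completes the proof of Theorem~\ref{no order}.

\subsection*{Conclusions}

For graphs and posets of bounded clique-width, recognizability is
equivalent to acceptance by finite automata which read the graph itself.
The set quantifiers of $\CMS$ can be replaced by monadic fixed points
and an arbitrary way of breaking ties. As in the definition of
$\MS\lin$, independence from the order is a semantic requirement on an
automaton. Theorem~\ref{no order} shows that it cannot be enforced
simply by withholding the order.

Several questions remain open. Our automata are nondeterministic even
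for bounded linear clique-width, and we do not know whether
deterministic ones suffice in that case. Theorem~\ref{chain} attains the
optimal width, whereas Theorem~\ref{decomposition} loses an exponential,
and one may ask whether decompositions of optimal width are
$\MTC$-definable. Finally, it would be interesting to extend
Theorem~\ref{main} to dense structures with relations of higher arity,
where the rank function used here is no longer available.

\end{document}
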